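\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Milnor $K$-theory as a Galois Module]
{Milnor $K$-theory as a Galois Module in Characteristic $p$:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Bhandari, Lemire, Min\'a\v{c}, and Swallow proved that for a cyclic
    extension $E/F$ of degree $p^n$ in characteristic $p$, the Galois
    module $K_mE/pK_mE$ is a direct sum of modules free over quotients
    of $\Gal(E/F)$, with ranks given by norm groups. We give a short
    proof which treats all $p$ and $n$ at once. One application of
    Hilbert~90 in degree $p$ computes the kernel of the norm modulo $p$,
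    and the decomposition then follows by lifting a basis adapted to the
    norm groups.
\end{abstract}


\maketitle

\parskip=8pt plus 2pt minus 2pt

The study of $p$th-power classes as a Galois module for a cyclic
extension $E/F$ of degree $p^n$ began with the work of Borevi\v{c} and
Faddeev on local fields \cite{Bo}. Min\'a\v{c}, Schultz, and Swallow
extended it to arbitrary fields \cite{MSS1}. In characteristic $p$,
Bhandari, Lemire, Min\'a\v{c}, and Swallow found the structure of every
Milnor $K$-group of $E$ modulo $p$ \cite{BLMS}, and their theorem was
later lifted modulo $p^s$ in \cite{MSS2}.

The proof in \cite{BLMS} starts from two theorems of Izhboldin, Galois
descent modulo $p$ and Hilbert~90. It settles odd prime degree by an
induction on the lengths of cyclic modules, and degree $4$ by a separate
calculation. To reach degree $p^n$ it decomposes the module into cyclic
summands by a general structure theorem, restricts these to a subgroup of
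order $p$ or $4$, and compares decompositions by the
Krull--Schmidt--Azumaya theorem.

Here we start from the same two theorems, though we need Hilbert~90 only
in degree $p$, and we construct the decomposition directly. The prime $2$
is not exceptional, there are no small degrees to treat separately, and
we use neither the existence nor the uniqueness of decompositions into
cyclic modules.

Throughout, fields have characteristic $p>0$ and the natural number $m$
is fixed. We put $k_mF=K_mF/pK_mF$, where $K_m$ is Milnor $K$-theory. A
finite extension $L/F$ gives maps $i_{F,L}\colon K_mF\to K_mL$ and
$N_{L/F}\colon K_mL\to K_mF$, and maps on $k_m$ with the same names. We
use the standard properties of norms \cite[Chapter~IX]{FV}: they are
transitive and compatible with field automorphisms, $N_{L/F}\,i_{F,L}$ is
multiplication by $[L:F]$, and
$i_{F,L}\,N_{L/F}=\sum_{g\in\Gal(L/F)}g$ when $L/F$ is Galois. The only
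other result the proof requires is the following.

\begin{theorem}[Izhboldin {\cite[Lemma~2.3 and Theorem~D]{I1}}]
\label{th:izh}
    Let $L/L'$ be a Galois extension of degree $p$, with group generated
    by $\tau$.
    \begin{enumerate}
        \item[(a)] The map $i_{L',L}\colon k_mL'\to k_mL$ is injective,
        and its image consists of the elements fixed by $\tau$.
        \item[(b)] The kernel of $N_{L/L'}\colon K_mL\to K_mL'$ is
        $(\tau-1)K_mL$.
    \end{enumerate}
\end{theorem}

Fix a cyclic extension $E/F$ of degree $p^n$, $n\ge1$, with group
$G=\langle\sigma\rangle$, and put $\rho=\sigma-1$. Let
$F=E_0\subset E_1\subset\dots\subset E_n=E$ be the intermediate fields,
so that $G_i=\Gal(E_i/F)$ has order $p^i$. We shall prove

\begin{theorem}[{\cite[Theorem~2]{BLMS}}]\label{th:main}
    The $\Fp G$-module $k_mE$ is a direct sum $Y_0\oplus\dots\oplus Y_n$
    in which $Y_i$ is a free $\Fp G_i$-module of rank
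    \begin{equation*}
        \begin{cases}
        \dim_{\Fp} N_{E_i/F}k_mE_i\big/N_{E_{i+1}/F}k_mE_{i+1},
            & 0\le i<n,\\
        \dim_{\Fp} N_{E/F}k_mE, & i=n.
        \end{cases}
    \end{equation*}
    In particular, $G$ acts trivially on $Y_0$, which has the dimension
    of $k_mF/N_{E_1/F}k_mE_1$.
\end{theorem}

The ranks are cardinal numbers and may be infinite.

The simplification comes from studying the kernel of the norm, where
\cite{BLMS} studies its image. Lemma~\ref{le:ker} describes this kernel.
For $n=1$ the lemma is Suslin's observation that Hilbert~90 implies the
``small Satz~90'' (see \cite[\S2.4]{I2}), a step which also occurs in the
proof of \cite[Lemma~5]{BLMS}. Our calculation for general $n$ is an
explicit form of the classical fact that Hilbert~90 makes inflation
injective on $H^2$. Choosing generators by their norms, and testing
independence on fixed elements, are ideas from \cite{BLMS} and
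\cite{MSS1}. The principle that a Hilbert~90 property over a cyclic
$p$-group leads to permutation modules is also known in integral
representation theory. See Endo and Miyata \cite{EM}, Katsura \cite{Ka},
and especially Torrecillas and Weigel \cite[Theorem~A]{TW}, who prove it
for finitely generated $p$-adic lattices by means of Mackey functors. We
do not use those results.

Section~\ref{se:mod} contains the linear algebra. In
section~\ref{se:milnor} we formulate Lemma~\ref{le:ker} and deduce
Theorem~\ref{th:main} from it, and in section~\ref{se:proof} we prove the
lemma.

\section{$\Fp G$-modules}\label{se:mod}

In $\Fp G$ we have
\begin{equation}\label{eq:rho}
    \rho^{p^i}=\sigma^{p^i}-1
    \qquad\text{and}\qquad
    \rho^{p^i-1}=1+\sigma+\dots+\sigma^{p^i-1}.
\end{equation}
Thus $\rho$ is nilpotent, $\Fp G_i=\Fp[\rho]/(\rho^{p^i})$, and the fixed
elements of $\Fp G_i$ form the line spanned by $\rho^{p^i-1}$.

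Given an $\Fp G$-module $X$, define subspaces
\begin{equation*}
    X_i=\ker\rho^{p^i},\qquad N_i=\rho^{p^i-1}X_i
    \qquad (0\le i\le n),
\end{equation*}
and put $X_{-1}=N_{n+1}=0$. Then $X_n=X$. For $0\le i<n$ the operator
$\rho^{p^{i+1}-p^i}$ maps $X_{i+1}$ into $X_i$, so
$N_0\supseteq N_1\supseteq\dots\supseteq N_n$.

\begin{prop}\label{pr:basis}
    Suppose that in $X$ we have
    \begin{equation}\label{eq:hyp}
        \ker\rho^{p^i-1}\subseteq\rho X+X_{i-1}\qquad(0\le i\le n).
    \end{equation}
    Then $X\simeq\bigoplus_{i=0}^nY_i$, where $Y_i$ is a free
    $\Fp G_i$-module of rank $\dim_{\Fp}N_i/N_{i+1}$.
\end{prop}

\begin{proof}
    Choose $B_j\subseteq X_j$ so that the elements $\rho^{p^j-1}b$,
    $b\in B_j$, represent a basis of $N_j/N_{j+1}$. Then for every $i$,
    \begin{equation}\label{eq:basis}
        \text{the }\rho^{p^j-1}b\text{ with }i\le j\le n
        \text{ and }b\in B_j\text{ form a basis of }N_i.
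    \end{equation}
    Let $Y_j$ be the free $\Fp G_j$-module on symbols $e_b$, $b\in B_j$,
    and let $Y=\bigoplus_jY_j$. Since $\rho^{p^j}$ kills $B_j$, there is
    an $\Fp G$-homomorphism $\varphi\colon Y\to X$ with
    $\varphi(e_b)=b$.

    The elements $\rho^{p^j-1}e_b$ with $0\le j\le n$ and $b\in B_j$
    form a basis of $Y^G$, and their images are independent by
    \eqref{eq:basis}. Hence $Y^G\cap\ker\varphi=0$. This says that the
    nilpotent operator $\rho$ is injective on $\ker\varphi$, so
    $\ker\varphi=0$.

    Let $W=\varphi(Y)$. We show that $X_i\subseteq W+\rho X$ by
    induction on $i$, starting from $X_{-1}=0$. By \eqref{eq:basis},
    $N_i\subseteq\rho^{p^i-1}W$. So for $x\in X_i$ there is $w\in W$
    with $\rho^{p^i-1}(x-w)=0$, and \eqref{eq:hyp} gives
    \begin{equation*}
        x-w\in\rho X+X_{i-1}\subseteq W+\rho X.
    \end{equation*}
    This completes the induction. The case $i=n$ says that the nilpotent
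    operator $\rho$ is surjective on $X/W$, so $W=X$.
\end{proof}

\section{Milnor $k$-groups}\label{se:milnor}

From now on $X=k_mE$. By Theorem~\ref{th:izh}(a), the maps
$k_mE_i\to k_mE_{i+1}$ are injective, and we regard each $k_mE_i$ as a
submodule of $X$. By the same result, an element of $X$ fixed by
$\sigma^{p^i}$ descends, one field at a time, to $k_mE_i$. In view of
\eqref{eq:rho} we obtain
\begin{equation}\label{eq:dict}
    X_i=k_mE_i,\qquad
    \rho^{p^i-1}\big\vert_{X_i}=N_{E_i/F},\qquad
    N_i=N_{E_i/F}k_mE_i.
\end{equation}

\begin{lemma}\label{le:ker}
    Every element of the kernel of $N_{E/F}\colon k_mE\to k_mF$ lies in
    $\rho\,k_mE+k_mE_{n-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}, given Lemma~\ref{le:ker}]
    Condition \eqref{eq:hyp} is trivial for $i=0$, since $\rho^0=1$. Let
    $1\le i\le n$, and let $x\in X$ satisfy $\rho^{p^i-1}x=0$. By
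    \eqref{eq:dict}, $x\in k_mE_i$ and $N_{E_i/F}x=0$. The lemma for the
    extension $E_i/F$ gives $x\in\rho X_i+X_{i-1}$. Hence
    Proposition~\ref{pr:basis} applies, and by \eqref{eq:dict} it yields
    the stated ranks.
\end{proof}

\begin{remark*}
    The canonical form of the theorem, \cite[Lemma~4]{BLMS}, can be read
    off as well. Let $1\le l\le p^n$, and let $i\ge0$ be least with
    $l\le p^i$. Then $\rho^{l-1}Y_j$ is zero for $j<i$ and contains
    $Y_j^G$ for $j\ge i$. So \eqref{eq:basis} gives
    $\rho^{l-1}k_mE\cap(k_mE)^G=N_{E_i/F}k_mE_i$.
\end{remark*}

\section{Proof of Lemma~\ref{le:ker}}\label{se:proof}

Write $E'=E_{n-1}$, let $\tau=\sigma^{p^{n-1}}$, which generates
$\Gal(E/E')$, and set
\begin{equation*}
    T=1+\sigma+\dots+\sigma^{p^{n-1}-1}\in\Z G.
\end{equation*}
Then $\rho T=T\rho=\tau-1$ in $\Z G$. Moreover $T$ commutes with
$N_{E/E'}$ and acts on $K_mE'$ as $i_{F,E'}N_{E'/F}$.

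Let $\gamma\in K_mE$ represent an element of the kernel, so that
$N_{E/F}\gamma=pf$ with $f\in K_mF$. Then
\begin{equation*}
    N_{E/E'}(T\gamma)=T\,N_{E/E'}\gamma=i_{F,E'}(pf)
    =N_{E/E'}(i_{F,E}f).
\end{equation*}
Theorem~\ref{th:izh}(b), applied to $E/E'$, provides $\omega\in K_mE$
with
\begin{equation*}
    T\gamma-i_{F,E}f=(\tau-1)\omega=T\rho\,\omega.
\end{equation*}
Thus $T(\gamma-\rho\omega)=i_{F,E}f$. Applying $\rho$, which kills
$i_{F,E}f$, we find
\begin{equation*}
    (\tau-1)(\gamma-\rho\omega)=0.
\end{equation*}
By Theorem~\ref{th:izh}(a) the class of $\gamma-\rho\omega$ lies in
$k_mE'$, so the class of $\gamma$ lies in $\rho\,k_mE+k_mE'$. \qed

\end{document}
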